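\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}

\begin{document}

\begin{center}
{\large\textbf{The well-mixed epidemic is the last to die out}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\paragraph{\bf Abstract.}
We consider the SIS epidemic, or contact process, in a population of $n$ individuals with symmetric contact rates, in which no individual has total contact rate larger than $\lambda$. We ask which contact structure keeps the infection alive the longest. We show that for every $n$, every $\lambda$ and every time $t$, the probability of survival up to time $t$ is maximized by homogeneous mixing, whether the epidemic starts from one individual or from the whole population. In the second case the maximizer is unique. More generally, the number of infected individuals is dominated at all times, in the increasing concave order, by the stochastic logistic process with the same population size. This gives the optimal bound on the extinction time of the contact process on a graph in terms of its number of vertices and its maximal total infection rate.

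\section{Introduction}

In the SIS epidemic, also known as the contact process \cite{Har,Lig}, an infected individual recovers at rate $1$ and is then susceptible again. While infected, individual $i$ transmits the infection to individual $j$ at rate $\lambda c_{ij}$. We assume that the matrix $c$ is symmetric with row sums at most $1$, so that $\lambda$ bounds the total contact rate of each individual. In a finite population the infection eventually disappears, and the time this takes is called the \emph{extinction time}.

The simplest contact structure is \emph{homogeneous mixing}, where $c_{ij}=1/(n-1)$ for all $i\ne j$. The number of infected individuals is then a birth and death chain, the \emph{stochastic logistic process}, whose extinction time is known in great detail \cite{AD,Nas}. For a general structure, one has to deal with a chain on $2^n$ states.

Whether spatial structure lengthens or shortens the life of an infection is an old question of epidemic theory. It has been studied by approximation and simulation in metapopulation models \cite{HDF}. Clancy \cite{Cla} showed that certain heterogeneities in susceptibility or infectivity reduce the mean persistence time, to leading order in a large population. Here we study the finite-population form of the problem, with no assumption on the geometry of contacts.
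\begin{itemize}
\item[(1)] Can some contact structure make the infection more likely to survive up to a given time than homogeneous mixing does?
\item[(2)] Can it produce a larger expected number of infected individuals?
\end{itemize}

The general bounds that we know of do not answer these questions. The expected number of infected individuals is bounded by the solution of a deterministic mean-field equation (see \cite{SK}). For $\lambda>1$ this solution need not tend to $0$, and then it says nothing about extinction. The spectral bound of Ganesh, Massouli\'e and Towsley \cite{GMT} only applies below the mean-field threshold. One can also bound the total infection rate by $\lambda\min(x,n-x)$ when $x$ individuals are infected. This gives a mean extinction time of order $n$ at $\lambda=1$, where the logistic process has order $\sqrt n$, and too large an exponential rate for every $\lambda>1$.

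The difficulty is that homogeneous mixing does not maximize the infection rate state by state. On a complete bipartite graph with one side infected, this rate is about twice the logistic rate.

We show that the answer to both questions is nevertheless `no' (Theorems \ref{teo:ext} and \ref{teo:main}). The proof follows the excess of the boundary of the infected set over its value under homogeneous mixing. An individual is infected at a rate proportional to its contact with the infected set, and this size bias pushes the excess down on average. We then add a multiple of the excess to the solution of the backward equation of the logistic process. The multiple can be chosen so that the error is a square with a coefficient of constant sign.

Two earlier lines of work are close to ours. Haslegrave and Puljiz \cite{HP} proved, in some cases, that the complete graph minimizes the expected time to consensus in a model of voter type. The idea of comparing the expected boundary of a growing set with its value on the complete graph should be credited to them. In their model, upward and downward jumps both occur at rates proportional to the boundary, so that the sequence of sizes has a law that does not depend on the graph. This fails for the contact process. Hutzenthaler and Wakolbinger \cite{HW} dominated systems of locally regulated diffusions by their infinite mean-field limit, using increasing concave test functions. Their work and ours use the method of comparing two semigroups on a cone of functions preserved by one of them \cite{CFG}. In contrast with \cite{HW}, our dominating process is finite and dies out, which is what allows us to compare extinction times.

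Sections \ref{sec:ext} and \ref{sec:gen} contain the statements, first for the extinction time and then in general form. The other sections contain the proofs. Throughout, $n\ge2$, $[n]=\{1,\dots,n\}$ and $z^+=\max(z,0)$.

\section{The extinction time}\label{sec:ext}

\subsection{The contact process and the logistic process}
A \emph{contact matrix} is a matrix $c=(c_{ij})_{i,j\in[n]}$ such that
\[
c_{ij}=c_{ji}\ge0,\qquad c_{ii}=0,\qquad d_i:=\sum_{j}c_{ij}\le1 .
\]
We do not assume that $c$ is irreducible. For $S\subseteq[n]$ and $j\in[n]$, set
\[
y_j(S)=\sum_{i\in S}c_{ij}.
\]
Fix $\lambda>0$. The \emph{contact process} $(\xi_t;t\ge0)$ is the Markov chain on subsets of $[n]$ with transitions
\[
S\to S\cup\{j\}\ \text{ at rate }\lambda y_j(S)\quad(j\notin S),
\qquad
S\to S\setminus\{i\}\ \text{ at rate }1\quad(i\in S).
\]
Its extinction time is $T=\inf\{t\ge0:\xi_t=\emptyset\}$.

Let $c^*$ be the contact matrix whose off-diagonal entries all equal $1/(n-1)$, and set
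\[
m_x=\frac{x(n-x)}{n-1}\qquad x\in\{0,\dots,n\}.
\]
When $c=c^*$, the process $|\xi_t|$ is the birth and death chain $(X_t;t\ge0)$ with birth rate $\lambda m_x$ and death rate $x$. We denote its extinction time by $T^*$. A subscript on $\P$ or $\E$ gives the initial state.

\subsection{Comparison of extinction times}
Our first result answers Question (1).

\begin{teo}\label{teo:ext}
For every contact matrix $c$, every $\lambda>0$, every $i\in[n]$ and every $t>0$,
\[
\P_{[n]}(T>t)\le\P_n(T^*>t)
\qquad\text{and}\qquad
\P_{\{i\}}(T>t)\le\P_1(T^*>t).
\]
The first inequality is strict unless $c=c^*$.
\end{teo}

This is a special case of Theorem \ref{teo:main} below.

The usual contact process on a graph with maximal degree $\Delta\geq1$ and infection rate $\alpha$ per edge fits in this setting. Take $c$ equal to the adjacency matrix divided by $\Delta$, and $\lambda=\alpha\Delta$. The next result therefore applies to all finite graphs.

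\begin{cor}\label{cor:mean}
For every contact matrix and every initial set $S$,
\begin{equation}\label{eq:mean}
\E_S(T)\ \le\ \sum_{1\le x\le y\le n}\frac1y\prod_{z=x}^{y-1}\frac{\lambda(n-z)}{n-1},
\end{equation}
with equality when $c=c^*$ and $S=[n]$. In particular,
\begin{enumerate}
\item if $\lambda\le1$, then $\E_S(T)\le2\sqrt{2n}+\log n+2$;
\item if $\lambda>1$, then $\E_S(T)\le\lambda n\exp\{(n-1)(\log\lambda-1+1/\lambda)\}$.
\end{enumerate}
\end{cor}

This corollary is proved in Section \ref{sec:proofs}.

\begin{rmk}
The bound on each row sum cannot be replaced by a bound on their average. Let half of the population mix homogeneously with row sums $2$, and leave the other half isolated. For $\lambda\in(1/2,1)$, the mean extinction time from $[n]$ is then exponential in $n$, whereas $\E_n(T^*)$ is logarithmic \cite{AD,Nas}.
\end{rmk}

\section{The general case}\label{sec:gen}

\subsection{External infections and initial conditions}
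We now allow each healthy individual to be infected from outside the population at rate $\varepsilon\ge0$. The transition $S\to S\cup\{j\}$ then has rate $\lambda y_j(S)+\varepsilon$. The chain $X$ has death rate $x$ and birth rate
\[
\beta_x=\lambda m_x+\varepsilon(n-x).
\]

Define the \emph{boundary} and the \emph{excess} of a set $S\subseteq[n]$ by
\[
C(S)=\sum_{j\notin S}y_j(S),\qquad e(S)=C(S)-m_{|S|}.
\]
Note that $e(\emptyset)=e([n])=0$. We say that a random set $\xi_0$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
\E\left(e(\xi_0)\,1_{\{|\xi_0|=x\}}\right)\le0\qquad x\in\{0,\dots,n\}.
\end{equation}
Every singleton is admissible, because $e(\{i\})=d_i-1$. Every exchangeable random set is admissible too, because a uniform subset of size $x$ has mean boundary $m_x\sum_id_i/n\le m_x$. This includes $[n]$, and the set obtained by infecting individuals independently with a common probability.

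\subsection{Comparison of the numbers of infected individuals}

\begin{teo}\label{teo:main}
Let $c$ be a contact matrix, $\lambda>0$ and $\varepsilon\ge0$. Assume that $\xi_0$ is admissible and that $X_0$ has the law of $|\xi_0|$. Then for every nondecreasing concave function $\varphi$ on $\{0,\dots,n\}$ and every $t\ge0$,
\begin{equation}\label{eq:main}
\E\,\varphi(|\xi_t|)\le\E\,\varphi(X_t).
\end{equation}
If $\xi_0=[n]$, $t>0$ and $\varphi$ is not constant, then equality holds if and only if $c=c^*$.
\end{teo}

This theorem is proved in Section \ref{sec:proofs}. Theorem \ref{teo:ext} is the case $\varepsilon=0$ and $\varphi(x)=\min(x,1)$, and the choice $\varphi(x)=x$ answers Question (2).

When $\varepsilon>0$, both chains are irreducible. Letting $t\to\infty$ in \eqref{eq:main} gives the following statement.

\begin{cor}
Let $\varepsilon>0$, and let $\xi_\infty$ and $X_\infty$ have the stationary laws of $\xi$ and $X$. Then $\E\,\varphi(|\xi_\infty|)\le\E\,\varphi(X_\infty)$ for every nondecreasing concave $\varphi$. In particular, homogeneous mixing maximizes the mean number of infected individuals at equilibrium, and minimizes the fraction of time during which the population is free of infection.
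\end{cor}

\begin{rmk}
For a deterministic initial set $S$, admissibility is necessary. Indeed, the derivative at $t=0$ of $\E_S|\xi_t|-\E_{|S|}X_t$ equals $\lambda e(S)$. Proposition \ref{prop:super} gives a bound, with a correction proportional to $e(S)$, that is valid for every $S$.
\end{rmk}

\begin{rmk}
We do not know whether \eqref{eq:main} holds for all nondecreasing $\varphi$, or whether it extends to non-symmetric matrices with row and column sums at most $1$. Symmetry is used in Lemma \ref{lem:boundary}, and concavity in Lemmas \ref{lem:concave} and \ref{lem:ab}.
\end{rmk}

In Section \ref{sec:boundary} we estimate the effect of one jump on the excess. In Section \ref{sec:linear} we construct the coefficient of the correction term, which depends on the logistic process but not on $c$. The two are combined in Section \ref{sec:proofs}.

\section{The boundary of the infected set}\label{sec:boundary}

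Set
\[
r_x=\left(1-\frac2{n-x}\right)^+\qquad x\in\{0,\dots,n-1\}.
\]
This sequence is nonincreasing, takes values in $[0,1]$, and satisfies $r_{n-2}=r_{n-1}=0$. Expanding the products gives
\begin{align}
m_{x+1}&=r_xm_x+1 &&0\le x\le n-2,\label{eq:mup}\\
x\,m_{x-1}&=(x-2)m_x+x &&1\le x\le n.\label{eq:mdown}
\end{align}

The three inequalities below correspond to a transmission, an external infection and a recovery.

\begin{lem}\label{lem:boundary}
Let $S\subseteq[n]$ and $x=|S|$. If $x\le n-1$, then
\begin{align}
\sum_{j\notin S}y_j(S)\,e(S\cup\{j\})&\le r_x\,C(S)\,e(S),\label{eq:inf}\\
\sum_{j\notin S}e(S\cup\{j\})&\le r_x\,(n-x)\,e(S).\label{eq:imm}
\end{align}
If $x\ge1$, then
\begin{equation}\label{eq:rec}
\sum_{i\in S}e(S\setminus\{i\})\le(x-2)^+e(S).
\end{equation}
\end{lem}

\begin{proof}
Write $C=C(S)$ and $y_j=y_j(S)$. If $x=n-1$, both sides of \eqref{eq:inf} and \eqref{eq:imm} vanish, so assume that $x\le n-2$. By the symmetry of $c$, for $j\notin S$,
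\[
C(S\cup\{j\})=C+d_j-2y_j\le C+1-2y_j .
\]
Since $\sum_{j\notin S}y_j=C$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\sum_{j\notin S}y_j^2\ge\frac{C^2}{n-x}.
\end{equation}
It follows that
\begin{align*}
\sum_{j\notin S}y_j\,C(S\cup\{j\})&\le C(C+1)-\frac{2C^2}{n-x}=C\,(r_xC+1),\\
\sum_{j\notin S}C(S\cup\{j\})&\le(n-x)(C+1)-2C=(n-x)(r_xC+1).
\end{align*}
Subtracting $C\,m_{x+1}$ and $(n-x)m_{x+1}$ respectively, and using \eqref{eq:mup}, we get \eqref{eq:inf} and \eqref{eq:imm}.

If $x=1$, both sides of \eqref{eq:rec} vanish, so assume that $x\ge2$. For $i\in S$ we have $C(S\setminus\{i\})=C-d_i+2y_i$. Moreover $\sum_{i\in S}y_i=\sum_{i\in S}d_i-C$. Hence
\[
\sum_{i\in S}C(S\setminus\{i\})=(x-2)C+\sum_{i\in S}d_i .
\]
Subtracting \eqref{eq:mdown} yields
\begin{equation}\label{eq:recexact}
\sum_{i\in S}e(S\setminus\{i\})=(x-2)\,e(S)-\sum_{i\in S}(1-d_i),
\end{equation}
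which implies \eqref{eq:rec}.
\end{proof}

\section{A linear system attached to the logistic process}\label{sec:linear}

We will repeatedly use the following elementary fact. Consider a finite system $w'=Aw+f(t)$, where $f$ is continuous and $A$ is a constant matrix with nonnegative off-diagonal entries. We call such a system \emph{cooperative}. Since $A+\kappa I$ has nonnegative entries for large $\kappa$, so does $e^{tA}$ for $t\ge0$. Therefore, if $w(0)\ge0$ and $f\ge0$, then
\[
w(t)=e^{tA}w(0)+\int_0^te^{(t-s)A}f(s)\,ds\ge0 .
\]
In all the equations below, a term whose index is out of range has coefficient zero and is omitted.

\medskip

{\bf The backward equation.} Fix a nondecreasing concave function $\varphi$. Set
\[
u_x(t)=\E_x\,\varphi(X_t)\quad(0\le x\le n),\qquad
g_x=u_{x+1}-u_x\quad(0\le x\le n-1).
\]
Kolmogorov's backward equation reads
\begin{equation}\label{eq:u}
u_x'=\beta_xg_x-x\,g_{x-1},\qquad u_x(0)=\varphi(x).
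\end{equation}

\begin{lem}\label{lem:concave}
For every $t\ge0$, we have $g_0(t)\ge g_1(t)\ge\dots\ge g_{n-1}(t)\ge0$. If $\varphi$ is not constant, then $g_x(t)>0$ for all $x$ and all $t>0$.
\end{lem}

\begin{proof}
Taking differences in \eqref{eq:u} gives
\begin{equation}\label{eq:g}
g_x'=\beta_{x+1}g_{x+1}-(\beta_x+x+1)g_x+x\,g_{x-1}.
\end{equation}
This system is cooperative and $g(0)\ge0$, so $g\ge0$.

Now set $k_x=g_{x-1}-g_x$ for $1\le x\le n-1$. Taking differences in \eqref{eq:g} gives
\[
k_x'=\beta_{x+1}k_{x+1}-(\beta_{x-1}+x+1)k_x+(x-1)k_{x-1}
+(2\beta_x-\beta_{x-1}-\beta_{x+1})\,g_x .
\]
The last term equals $2\lambda g_x/(n-1)$, which is nonnegative. Since $k(0)\ge0$ by the concavity of $\varphi$, we get $k\ge0$.

If $\varphi$ is not constant, then $g_0(0)>0$. By \eqref{eq:g},
\[
g_x'+(\beta_x+x+1)g_x\ge x\,g_{x-1}.
\]
Strict positivity for $t>0$ follows by induction on $x$.
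\end{proof}

{\bf The correction term.} Set $a_0=a_n=0$. Let $(a_x(t))_{1\le x\le n-1}$ be the solution of the linear system
\begin{equation}\label{eq:a}
a_x'=\lambda g_x-\beta_xb_x+(x-2)^+a_{x-1}-x\,a_x,\qquad a_x(0)=0,
\end{equation}
where
\begin{equation}\label{eq:b}
b_x=a_x-r_x\,a_{x+1}\qquad 1\le x\le n-1.
\end{equation}
The sign of $a$ will allow us to apply Lemma \ref{lem:boundary}. The sign of $b$ will control the quadratic error.

\begin{lem}\label{lem:ab}
For $1\le x\le n-1$ and $t\ge0$, we have $a_x(t)\ge0$ and $b_x(t)\ge0$. If $\varphi$ is not constant, then $a_x(t)>0$ for $t>0$.
\end{lem}

\begin{proof}
Inserting \eqref{eq:b} into \eqref{eq:a} gives
\[
a_x'=\beta_xr_x\,a_{x+1}-(\beta_x+x)\,a_x+(x-2)^+a_{x-1}+\lambda g_x .
\]
This is a cooperative system with nonnegative source, so $a\ge0$. In turn, $a_x'+(\beta_x+x)a_x\ge\lambda g_x$, and the strict positivity follows from Lemma \ref{lem:concave}.

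We now derive an equation for $b$. Subtract $r_x$ times equation \eqref{eq:a} at index $x+1$ from the same equation at index $x$. For $x=n-1$ there is nothing to subtract, since $r_{n-1}=0$. We obtain
\[
b_x'=\lambda(g_x-r_xg_{x+1})-\beta_xb_x+r_x\beta_{x+1}b_{x+1}+J_x,
\]
where
\[
J_x=(x-2)^+a_{x-1}-x\,a_x-(x-1)r_x\,a_x+(x+1)r_x\,a_{x+1}.
\]
In $J_x$, substitute $r_xa_{x+1}=a_x-b_x$ and, when $x\ge3$, $a_{x-1}=b_{x-1}+r_{x-1}a_x$. This gives
\[
J_x=(x-2)^+b_{x-1}-(x+1)b_x+\theta_xa_x,
\qquad
\theta_x=1+(x-2)^+r_{x-1}-(x-1)r_x .
\]
We have $\theta_1=1$, and for $x\ge2$,
\[
\theta_x=(1-r_x)+(x-2)(r_{x-1}-r_x)\ge0 .
\]
Thus $b$ solves the cooperative system
\[
b_x'=r_x\beta_{x+1}b_{x+1}-(\beta_x+x+1)b_x+(x-2)^+b_{x-1}+f_x,
\]
with source
\[
f_x=\lambda(g_x-r_xg_{x+1})+\theta_xa_x .
\]
By Lemma \ref{lem:concave} and the inequalities $r_x\le1$ and $a_x\ge0$, this source is nonnegative. Since $b(0)=0$, we conclude that $b\ge0$.
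\end{proof}

\section{Proof of Theorem \ref{teo:main} and Corollary \ref{cor:mean}}\label{sec:proofs}

\subsection{A supersolution}
Let $\mathcal L$ denote the generator of $\xi$. Define
\[
F(t,S)=u_{|S|}(t)+a_{|S|}(t)\,e(S),\qquad R=\partial_tF-\mathcal LF .
\]

\begin{prop}\label{prop:super}
The function $R$ is nonnegative. Moreover, for every $S\subseteq[n]$ and $t\ge0$,
\begin{equation}\label{eq:identity}
\E_S\,\varphi(|\xi_t|)=u_{|S|}(t)+a_{|S|}(t)\,e(S)-\int_0^t\E_S\,R(t-s,\xi_s)\,ds .
\end{equation}
\end{prop}

\begin{proof}
Write $x=|S|$ and $e=e(S)$, and first assume that $1\le x\le n-1$. The total rate of upward jumps from $S$ is
\[
\lambda C(S)+\varepsilon(n-x)=\beta_x+\lambda e .
\]
Since $a_{x+1}\ge0$, inequalities \eqref{eq:inf} and \eqref{eq:imm} bound the contribution of these jumps to $\mathcal LF(t,S)$:
\[
\sum_{j\notin S}\big(\lambda y_j(S)+\varepsilon\big)\big(g_x+a_{x+1}e(S\cup\{j\})-a_xe\big)
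\le(\beta_x+\lambda e)(g_x-b_xe).
\]
Since $a_{x-1}\ge0$, inequality \eqref{eq:rec} bounds the contribution of recoveries:
\[
\sum_{i\in S}\big(-g_{x-1}+a_{x-1}e(S\setminus\{i\})-a_xe\big)
\le-x\,g_{x-1}+\big((x-2)^+a_{x-1}-x\,a_x\big)e .
\]
Adding the two bounds and using \eqref{eq:u} and \eqref{eq:a}, we find
\begin{align*}
\mathcal LF(t,S)
&\le\beta_xg_x-x\,g_{x-1}
+\big(\lambda g_x-\beta_xb_x+(x-2)^+a_{x-1}-x\,a_x\big)e-\lambda b_xe^2\\
&=u_x'+a_x'\,e-\lambda b_xe^2 .
\end{align*}
Hence $R(t,S)\ge\lambda b_x(t)\,e(S)^2$, which is nonnegative by Lemma \ref{lem:ab}.

It remains to treat $S=\emptyset$ and $S=[n]$. Both sets have excess $0$, and $e(\{i\})=e([n]\setminus\{i\})=d_i-1$. So \eqref{eq:u} gives
\begin{equation}\label{eq:ends}
R(t,\emptyset)=\varepsilon\,a_1(t)\sum_{i}(1-d_i),
\qquad
R(t,[n])=a_{n-1}(t)\sum_{i}(1-d_i),
\end{equation}
and both quantities are nonnegative.

Finally, since the state space is finite,
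\[
\frac{d}{ds}\,\E_S\,F(t-s,\xi_s)=-\E_S\,R(t-s,\xi_s).
\]
Integrating over $[0,t]$ and using $F(0,\cdot)=\varphi(|\cdot|)$ yields \eqref{eq:identity}.
\end{proof}

\subsection{The comparison and the case of equality}

\begin{proof}[Proof of Theorem \ref{teo:main}]
Average \eqref{eq:identity} over the law of $\xi_0$ and drop the integral. This gives
\[
\E\,\varphi(|\xi_t|)\le\E\,\varphi(X_t)+\sum_{x=1}^{n-1}a_x(t)\,\E\left(e(\xi_0)1_{\{|\xi_0|=x\}}\right).
\]
The sum is nonpositive by \eqref{eq:adm} and Lemma \ref{lem:ab}, which proves \eqref{eq:main}. If $c=c^*$, then $|\xi|$ has the law of $X$ and equality holds.

Now assume that $\xi_0=[n]$, $t>0$, $\varphi$ is not constant and $c\ne c^*$. Every subset of $[n]$ can be reached from $[n]$ by recoveries, so $\P_{[n]}(\xi_s=S)>0$ for all $S$ and all $s>0$. By \eqref{eq:identity}, it suffices to find one set $S$ such that $R(s,S)>0$ for all $s>0$.

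If $d_i<1$ for some $i$, take $S=[n]$ and use \eqref{eq:ends} together with Lemma \ref{lem:ab}.

Otherwise all row sums equal $1$. Since $c\ne c^*$, there is an $i$ such that the entries $(c_{ij})_{j\ne i}$ are not all equal. In particular $n\ge3$. For $S=\{i\}$, inequality \eqref{eq:cs} is strict, and therefore so is \eqref{eq:inf}. In the proof of Proposition \ref{prop:super}, inequality \eqref{eq:inf} is multiplied by $\lambda a_2(s)$, which is positive by Lemma \ref{lem:ab}. Hence $R(s,\{i\})>0$ for all $s>0$.
\end{proof}

\subsection{Mean extinction times}

\begin{proof}[Proof of Corollary \ref{cor:mean}]
Here $\varepsilon=0$. Construct the processes started from $S$ and from $[n]$ with the same recovery and transmission clocks. The first is then contained in the second at all times \cite{Lig}. Together with Theorem \ref{teo:ext}, this gives
\[
\E_S(T)\le\E_{[n]}(T)\le\E_n(T^*).
\]
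Let $t_x$ be the mean time that $X$ takes to go from $x$ to $x-1$. Conditioning on the first jump gives $x\,t_x=1+\lambda m_xt_{x+1}$ for $x<n$, and $t_n=1/n$. Therefore
\[
t_x=\sum_{y=x}^n\frac{p_{x,y}}y,
\qquad\text{where}\quad
p_{x,y}=\prod_{z=x}^{y-1}\frac{\lambda(n-z)}{n-1}.
\]
Since $\E_n(T^*)=t_1+\dots+t_n$, this proves \eqref{eq:mean} and the case of equality.

(1) Let $\lambda\le1$. Then $p_{x,y}\le1$, and for $y\ge3$,
\[
p_{x,y}\le\exp\left(-\sum_{z=x}^{y-1}\frac{z-1}{n-1}\right)
\le\exp\left(-\frac{(y-x)(y-2)}{2n}\right).
\]
Summing the geometric series gives $\sum_{x\le y}p_{x,y}\le1+2n/(y-2)$. Let $K=\lceil\sqrt{2n}\,\rceil+1$. We use the bound $p_{x,y}\le1$ for $y\le K$ and the last bound for $y>K$, and obtain
\[
\E_n(T^*)\le K+\sum_{K<y\le n}\left(\frac1y+\frac{2n}{y(y-2)}\right)
\le K+\log n+\frac{2n}{K-1}.
\]
This is at most $2\sqrt{2n}+\log n+2$.

(2) Let $\lambda>1$. The function $s\mapsto(\log\lambda s)^+$ is nondecreasing, so
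\[
\log p_{x,y}\le\sum_{j=1}^{n-1}\left(\log\frac{\lambda j}{n-1}\right)^+
\le\log\lambda+(n-1)\int_{1/\lambda}^1\log(\lambda s)\,ds .
\]
The integral equals $\log\lambda-1+1/\lambda$. Since $\sum_{1\le x\le y\le n}1/y=n$, the claimed bound follows.
\end{proof}

\end{document}
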